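# A short proof of the structure theorem for the doubles of the super Jordan plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andruskiewitsch and Peña Pollastri proved that the Drinfeld doubles of the super Jordan plane and of its restricted version give rise to Hopf superalgebras. These are extensions of supercommutative Hopf superalgebras by the enveloping, respectively restricted enveloping, algebra of $\mathfrak{osp}(1|2)$. We give a short proof of this theorem, including the nine-term diagram of exact sequences. It uses no presentation of a double, no dual Nichols algebra and no coproduct formula for $n$-th powers.

## 1. The theorem

### 1.1. Definitions

Let $\Bbbk$ be algebraically closed of characteristic $\neq 2$. We write $\Delta(h)=h_1\otimes h_2$ and $A^+=\ker\varepsilon|_A$. Brackets are supercommutators. The following definitions are those of [AP], written out.

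The *super Jordan plane* $\mathcal B$ of [AAH1] has generators $a,x$ and relations
$$a^2=0,\qquad xs-sx=as,\qquad\text{where } s=xa+ax .$$
The Hopf algebra $H=\mathcal B\#\Bbbk\mathbb Z$ is obtained by adjoining a group-like $\gamma^{\pm1}$ with
$$\gamma a=-a\gamma,\qquad \gamma x=(a-x)\gamma,\qquad \Delta(v)=v\otimes1+\gamma\otimes v\quad(v=a,x).$$

The Hopf algebra $K$ is the smash product of a second copy of the algebra $\mathcal B$, with $b,u,t$ in place of $a,x,s$, and $\Bbbk[\zeta]\otimes\Bbbk C_2$. Here $\zeta$ is primitive, $C_2=\langle\sigma\rangle$, and
$$\sigma v=-v\sigma,\qquad \zeta v-v\zeta=-v\qquad(v=b,u),$$
$$\Delta(b)=b\otimes1+\sigma\otimes b,\qquad \Delta(u)=u\otimes1+\sigma\otimes u-\sigma\zeta\otimes b .$$
In [AP], the elements $a,x,s,b,u,t,\gamma,\sigma$ are called $x_1,x_2,x_{21},u_1,u_2,u_{21},\mathbf g,\epsilon$, and $K$ is called $\mathtt K^{\rm op}$.

The skew pairing $\tau:H\otimes K\to\Bbbk$ satisfies $\tau(1,-)=\varepsilon$, $\tau(-,1)=\varepsilon$ and
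$$\tau(hh',k)=\tau(h,k_1)\tau(h',k_2),\qquad \tau(h,k'k)=\tau(h_1,k)\tau(h_2,k').\tag{1}$$
It is determined by its values on generators. The nonzero ones are
$$\tau(a,u)=\tau(x,b)=1,\qquad \tau(\gamma^{\pm1},\zeta)=\pm1,\qquad \tau(\gamma^{\pm1},\sigma)=-1 .$$

The *double* $\mathtt D=H\bowtie K$ (see [DT]) contains $H$ and $K$ as Hopf subalgebras. The multiplication $H\otimes K\to\mathtt D$ is bijective, and
$$k_1h_1\,\tau(h_2,k_2)=\tau(h_1,k_1)\,h_2k_2\qquad(h\in H,\ k\in K).\tag{2}$$
Put $g=\gamma\sigma$. Let $\widetilde{\mathcal D}\subset\mathtt D$ be the subalgebra generated by $a,x,b,u,g^{\pm1},\zeta$.

In characteristic $p>2$, the *restricted super Jordan plane* is $\mathcal B/(s^p,x^{2p})$. It is a Nichols algebra [AAH2], but our proof does not use this. Its bosonization is $\bar H=H/(s^p,x^{2p},\gamma^{2p}-1)$, with Drinfeld double $D(\bar H)=\bar H\bowtie\bar H^{*\rm op}$.

The Lie superalgebra $\mathfrak g=\mathfrak{osp}(1|2)$ has even part $\mathfrak{sl}_2=\langle\mathsf e,\mathsf f,\mathsf h\rangle$. Its odd part is the natural module $\langle\psi_+,\psi_-\rangle$. In $U(\mathfrak g)$,
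$$\mathsf e=\psi_+^2,\qquad \mathsf f=-\psi_-^2,\qquad [\psi_+,\psi_-]=-\mathsf h,\qquad [\mathsf h,\psi_\pm]=\pm\psi_\pm .\tag{3}$$
The restricted enveloping algebra is $\mathfrak u(\mathfrak g)=U(\mathfrak g)/(\mathsf e^p,\mathsf f^p,\mathsf h^p-\mathsf h)$.

The supergroup $\mathfrak G$ is defined by $\mathcal O(\mathfrak G)=\Bbbk[X_1,X_2,T^{\pm1}]\otimes\Lambda(Y_1,Y_2)$, with $T$ group-like, $Y_2$ primitive, and
$$\begin{aligned}
\Delta Y_1&=Y_1\otimes1+T\otimes Y_1,\\
\Delta X_1&=X_1\otimes1+T^2\otimes X_1+Y_1T\otimes Y_1,\\
\Delta X_2&=X_2\otimes1+1\otimes X_2+Y_2\otimes Y_2 .
\end{aligned}$$
In characteristic $p$, put $\mathbf R=\mathcal O(\mathfrak G)/(X_1^p,X_2^p,T^p-1)$. Let
$$\mathbf G=(\mathbf G_a\rtimes\mathbf G_m)\times\mathbf G_a,\qquad \mathbf B=(\mathbf G_a^2\rtimes\mathbf G_m)\times\mathbf H_3 ,$$
where $\lambda\in\mathbf G_m$ acts by $\lambda^2$ and $\mathbf H_3$ is the Heisenberg group.

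A sequence $A\hookrightarrow E\overset{\pi}{\twoheadrightarrow}Q$ of Hopf superalgebras is *exact* if $\ker\pi=EA^+$ and $A$ equals $E^{{\rm co}\,\pi}=\{c: c_1\otimes\pi(c_2)=c\otimes1\}$.

### 1.2. Statement

**Theorem** (Andruskiewitsch–Peña Pollastri).

**(A)** *The algebra $\widetilde{\mathcal D}$ is a Hopf superalgebra, $\mathtt D\cong\widetilde{\mathcal D}\#\Bbbk C_2$, and there is an exact sequence*
$$\mathcal O(\mathfrak G)\hookrightarrow\widetilde{\mathcal D}\twoheadrightarrow U(\mathfrak{osp}(1|2)).$$

**(B)** *Let $\operatorname{char}\Bbbk=p>2$. The elements $g^{\pm p},s^p,t^p,x^{2p},u^{2p},\zeta^p-\zeta$ generate a central Hopf subalgebra $Z\cong\mathcal O(\mathbf B)$, over which $\widetilde{\mathcal D}$ is free of rank $16p^6$. With $\mathcal D=\widetilde{\mathcal D}/Z^+\widetilde{\mathcal D}$, there is a commutative diagram with exact rows and columns:*
$$\begin{array}{ccccc}
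\mathcal O(\mathbf G)&\hookrightarrow&\mathcal O(\mathbf B)&\twoheadrightarrow&\mathcal O(\mathbf G_a^3)\\
\downarrow&&\downarrow&&\downarrow\\
\mathcal O(\mathfrak G)&\hookrightarrow&\widetilde{\mathcal D}&\twoheadrightarrow&U(\mathfrak{osp}(1|2))\\
\downarrow&&\downarrow&&\downarrow\\
\mathbf R&\hookrightarrow&\mathcal D&\twoheadrightarrow&\mathfrak u(\mathfrak{osp}(1|2)).
\end{array}$$

**(C)** *Let $\operatorname{char}\Bbbk=p>2$. Then $D(\bar H)$ is a quotient of $\mathtt D$ and is the bosonization of a Hopf superalgebra. In it $g^p=\gamma^p\sigma$ is a central group-like of order $2$, and there is an exact sequence*
$$\Bbbk\langle g^p\rangle\hookrightarrow D(\bar H)\twoheadrightarrow\mathcal D\#\Bbbk C_2 .$$

By (C), our $\mathcal D$ is the Hopf superalgebra attached to the restricted plane in [AP, §4.3].

### 1.3. Previous work and what is new

The theorem collects Theorems 3.5, 3.7 and 4.6 and Proposition 4.14 of [AP], together with the bosonization statements there. The proof in [AP] is the only one I know of. It uses:

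- descriptions of the dual and the double of a bosonization (Propositions 2.2, 2.4);
- the dual Nichols algebra, determined from coproduct formulas for $n$-th powers (Lemma 2.6);
- five presentations, each with its own PBW basis (Propositions 3.2, 3.3, 4.1, 4.2, 4.4);
- some twenty-five commutation formulas for arbitrary powers (Lemma 3.6);
- further coproduct and coaction formulas, involving Stirling numbers (Theorem 3.7).

The method of presentations and explicit formulas is also used in the recent treatment of Laistrygonian algebras [A+]. Burciu's general theorem that doubles of abelian extensions are abelian extensions [Bu] concerns semisimple Hopf algebras and does not apply here.

What is new is the proof, which needs none of the five items above. It makes three changes.

1. **The kernel is constructed first.** We show that $\widetilde{\mathcal D}$ is free over it and then recognize the quotient. A single basis gives every exact sequence in the theorem, including the condition on coinvariants.
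2. **One short lemma replaces the power formulas.** The coproducts of $x^2$ and $u^2$ split into pieces satisfying $[P,w]=w^2$ and $[P,F]=d\,wF$. The correction term in $(P+F)^p$ then has coefficient $p!=0$ or $(p-1)!=-1$.
3. **The restricted double is not computed separately.** The $p$-th powers in $H$ and $K$ that define it pair trivially with the other half of the double. So they commute with that half, and $D(\bar H)$ appears as a quotient of $\mathtt D$.

The relations between generators in Step 1 and the projection in Step 4 also occur in [AP]; both are derived below. No result of [AP] is used. We use Ore extensions, the spanning half of the PBW theorem, and the following case of Radford's theorem [R].

> Let $E\supset\Bbbk\langle\sigma\rangle=\Bbbk C_2$ be a Hopf algebra with a Hopf retraction $\varpi:E\to\Bbbk C_2$, and let $R=E^{{\rm co}\,\varpi}$. Suppose that conjugation by $\sigma$ and the coaction $(\varpi\otimes{\rm id})\Delta$ define the same parity on $R$. Then $R$ is a Hopf superalgebra and $E\cong R\#\Bbbk C_2$. The coproduct $\underline\Delta(r)=r^{(1)}\otimes r^{(2)}$ of $R$ is determined by $\Delta(r)=r^{(1)}\sigma^{|r^{(2)}|}\otimes r^{(2)}$.

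## 2. Two lemmas

The first lemma is a standard criterion (compare [ADe]). The second rests on a special case of Jacobson's formula [J, Ch. V]. We prove both.

**Lemma 1.** *Let $A\subset E$ be Hopf superalgebras with $A^+E=EA^+$. Suppose that $E$ is a free left $A$-module on a set $M\ni1$ of homogeneous elements. Then $A\hookrightarrow E\twoheadrightarrow E/A^+E$ is exact, and $M$ gives a basis of $E/A^+E$.*

*Proof.* The ideal $A^+E$ is a Hopf ideal, and $E/A^+E=\Bbbk\otimes_AE$ has basis $M$. Elements of $A$ are clearly coinvariant.

Let $\rho:E\to A$ take the coefficient of $1\in M$, and put $\phi(c)=S(c_1)\rho(c_2)$. Then $\rho(c)=c_1\phi(c_2)$. Since $\rho$ is $A$-linear, $\phi(yc)=\varepsilon(y)\phi(c)$ for $y\in A$. So $\phi$ factors through $E/A^+E$. For coinvariant $c$ this gives $\rho(c)=c\,\phi(1)=c$, whence $c\in A$. ∎

**Lemma 2.** *In an algebra of characteristic $p>2$, suppose that the ordinary commutators satisfy*
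$$[P,w]=w^2,\qquad [w,F]=0,\qquad [P,F]=d\,wF,\qquad d\in\{1,2\}.$$
*Then $[P^p,F]=0$, and*
$$(P+F)^p=\begin{cases}P^p+F^p-w^{p-1}F&\text{if } d=1,\\ P^p+F^p&\text{if } d=2.\end{cases}$$

*Proof.* Since $[P,w^nF]=(d+n)w^{n+1}F$, we have
$$(\operatorname{ad}P)^nF=d(d+1)\cdots(d+n-1)\,w^nF .$$
Hence $[P^p,F]=(\operatorname{ad}P)^pF=0$.

Put $P_\lambda=P+\lambda F$, with $\lambda$ a central variable. Since $\binom{p-1}{i}\equiv(-1)^i$ and $F$ commutes with every $w^nF$,
$$\frac{\partial}{\partial\lambda}P_\lambda^p=\sum_{i=0}^{p-1}P_\lambda^iFP_\lambda^{p-1-i}=(\operatorname{ad}P_\lambda)^{p-1}F=(\operatorname{ad}P)^{p-1}F .$$
Therefore $P_\lambda^p=P^p+\lambda(\operatorname{ad}P)^{p-1}F+\lambda^pF^p$. Set $\lambda=1$ and use $(p-1)!=-1$ and $p!=0$. ∎

## 3. Proof of (A)

### Step 1. Brackets of generators

For $h=\gamma$ and for $h=v\in\{a,x\}$, relation (2) reads
$$k_1\gamma\,\tau(\gamma,k_2)=\tau(\gamma,k_1)\gamma k_2,\qquad kv+k_1\gamma\,\tau(v,k_2)=\tau(v,k_1)k_2+\tau(\gamma,k_1)vk_2 .$$
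Take $k=\sigma,\zeta,b,u$. The first identity says that $\gamma$ commutes with $\sigma$ and $\zeta$, that $b\gamma=-\gamma b$, and that $u\gamma=\gamma(b-u)$. The second gives $\sigma v=-v\sigma$, $\zeta v-v\zeta=v$, and
$$bv+vb=\tau(v,b)(1-g),\qquad uv+vu=\tau(v,u)(1-g)+\tau(v,b)g\zeta+vb .$$

Define parity on $\mathtt D$ by conjugation with $\sigma$. Then $a,x,b,u$ are odd and $g,\zeta$ are even. The relations just found, together with those of $H$ and $K$, show that $a,b,g$ supercommute, that
$$[\zeta,x]=x,\qquad[\zeta,u]=-u,\qquad[u,x]=g\zeta+xb,\tag{4}$$
and that the brackets $[\text{row},\text{column}]$ are
$$\begin{array}{c|ccccc}
&a&b&g&s&t\\\hline
x&s&1-g&ag&as&\ast\\
u&1-g+ab&t&-gb&\ast&bt\\
\zeta&a&-b&0&2s&-2t
\end{array}\tag{5}$$
The Jacobi identity supplies the two missing entries:
$$\begin{aligned}
{}[x,t]&=[[u,x],b]-[u,[x,b]]=-b-gb,\\
[u,s]&=[[u,x],a]-[x,[u,a]]=(ga-sb)-(sb-a).
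\end{aligned}$$

### Step 2. The kernel

Let $\mathcal O$ be the subalgebra generated by $a,b,g^{\pm1},s,t$. Every entry of (5) lies in $\mathcal O^+$. By the Leibniz rule,
$$[y,\mathcal O]\subset\mathcal O^+\quad(y=x,u,\zeta),\qquad\text{and hence}\qquad \mathcal O^+\widetilde{\mathcal D}=\widetilde{\mathcal D}\,\mathcal O^+.\tag{6}$$

The algebra $\mathcal O$ is supercommutative. Indeed, $sa=axa=as$ and $tb=bub=bt$. If $[b,c]=0$, then $[t,c]=[b,[u,c]]$, and this vanishes for $c=a,g$ by (5). If $[a,c]=0$, then $[s,c]=[a,[x,c]]$, and this vanishes for $c=b,g,t$.

### Step 3. Freeness

The relations of $\mathcal B$ say that it is the Ore extension of $\Bbbk[a,s]/(a^2)$ by the parity automorphism and the odd derivation $a\mapsto s$, $s\mapsto as$. This was observed in [ADu, Proposition 1.3]. So both $\{a^\alpha s^ix^l\}$ and $\{x^la^\alpha s^i\}$, with $\alpha\in\{0,1\}$, are bases of $\mathcal B$.

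In the resulting basis of $\mathtt D=H\otimes K$, write $\gamma=g\sigma$ and move $\sigma$ to the right. This gives the basis
$$x^l\,(a^\alpha s^ig^nb^\beta t^j)\,u^r\zeta^m\sigma^\kappa\qquad(\alpha,\beta,\kappa\in\{0,1\},\ n\in\mathbb Z,\ i,j,l,r,m\ge0).$$
In particular $\mathcal O=\Bbbk[s,t,g^{\pm1}]\otimes\Lambda(a,b)$.

By (6), $cx^l\in\pm x^lc+\sum_{l'<l}x^{l'}\mathcal O$ for homogeneous $c\in\mathcal O$. By this triangularity, $\mathtt D$ is a free left $\mathcal O$-module on the elements $x^lu^r\zeta^m\sigma^\kappa$.

Let $W=\bigoplus\mathcal O\,x^lu^r\zeta^m\subset\widetilde{\mathcal D}$. By (4) and (6), $W$ is stable under left multiplication by $\mathcal O$, $x$ and $\zeta$. Then $ux^lu^r\zeta^m\in W$ by induction on $l$, because $ux=-xu+g\zeta+xb$. By (6), $W$ is therefore stable under $u$ too. Thus $W=\widetilde{\mathcal D}$, that is,
$$\widetilde{\mathcal D}=\bigoplus_{l,r,m\ge0}\mathcal O\,x^lu^r\zeta^m,\qquad \mathtt D=\widetilde{\mathcal D}\oplus\widetilde{\mathcal D}\sigma.\tag{7}$$

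### Step 4. The Hopf structure and the quotient

By (7), the formula $\varpi(c\sigma^\kappa)=\varepsilon(c)\sigma^\kappa$, for $c\in\widetilde{\mathcal D}$, defines an algebra retraction $\mathtt D\to\Bbbk C_2$. The identities
$$({\rm id}\otimes\varpi)\Delta(c)=c\otimes1,\qquad(\varpi\otimes{\rm id})\Delta(c)=\sigma^{|c|}\otimes c$$
hold for the generators of $\widetilde{\mathcal D}$, hence for all its homogeneous elements. So $\varpi$ is a Hopf map and $\mathtt D^{{\rm co}\,\varpi}=\widetilde{\mathcal D}$.

By Radford's theorem, $\widetilde{\mathcal D}$ is a Hopf superalgebra and $\mathtt D\cong\widetilde{\mathcal D}\#\Bbbk C_2$. In $\widetilde{\mathcal D}$, the element $g$ is group-like, $b$ and $\zeta$ are primitive, and
$$\underline\Delta v=v\otimes1+g\otimes v\quad(v=a,x),\qquad \underline\Delta u=u\otimes1+1\otimes u-\zeta\otimes b.\tag{8}$$
Taking brackets gives
$$\underline\Delta s=s\otimes1+g^2\otimes s+ag\otimes a,\qquad\underline\Delta t=t\otimes1+1\otimes t-b\otimes b.\tag{9}$$
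So $(X_1,X_2,T,Y_1,Y_2)\mapsto(s,-t,g,a,b)$ is a bialgebra embedding $\mathcal O(\mathfrak G)\to\widetilde{\mathcal D}$ with image $\mathcal O$. Bialgebra maps preserve antipodes, so $\mathcal O$ is a Hopf subalgebra.

By (6), (7) and Lemma 1, the sequence
$$\mathcal O\hookrightarrow\widetilde{\mathcal D}\overset{\pi}{\twoheadrightarrow}Q=\widetilde{\mathcal D}/\mathcal O^+\widetilde{\mathcal D}$$
is exact, and $Q$ has basis $\{x^lu^r\zeta^m\}$.

In $Q$, the elements $x,u,\zeta$ are primitive and $[u,x]=\zeta$. So the assignment
$$\psi_+\mapsto u,\qquad\psi_-\mapsto x,\qquad\mathsf h\mapsto-\zeta,\qquad \mathsf e\mapsto u^2,\qquad\mathsf f\mapsto-x^2$$
respects (3). The other brackets of $\mathfrak g$ follow from (3) by the Leibniz rule and $\operatorname{ad}(\psi_\pm^2)=(\operatorname{ad}\psi_\pm)^2$. We obtain a Hopf map $U(\mathfrak g)\to Q$. Up to signs, it sends the PBW spanning set $\{\psi_-^l\psi_+^r\mathsf h^m\}$ to the above basis, so it is an isomorphism. This proves (A). ∎

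## 4. Proof of (B)

From now on $\operatorname{char}\Bbbk=p>2$. Put $\eta=\zeta^p-\zeta$. Applying (5) twice gives
$$[x^2,c]=sc\quad(c=a,g,s),\qquad[u^2,c]=tc\quad(c=b,t).\tag{10}$$

### Step 5. Coproducts of the generators of $Z$

We claim that
$$\begin{aligned}
\underline\Delta z&=z\otimes1+g^{2p}\otimes z&&(z=s^p,\ x^{2p}),\\
\underline\Delta z&=z\otimes1+1\otimes z&&(z=t^p,\ \eta),\\
\underline\Delta u^{2p}&=u^{2p}\otimes1+1\otimes u^{2p}-\eta\otimes t^p .
\end{aligned}\tag{11}$$
This is clear for $\eta$. In each formula of (9), the three summands commute and the last has square zero. This settles $s^p$ and $t^p$.

Squaring (8) gives $\underline\Delta x^2=P_1+F_1$ and $\underline\Delta u^2=P_2+F_2$, where $P_2=P_3+F_3$ and
$$\begin{array}{c|c|c|c|c}
i&P_i&F_i&w&d\\\hline
1&x^2\otimes1&g^2\otimes x^2+ag\otimes x&s\otimes1&2\\
2&1\otimes u^2-\zeta\otimes t&u^2\otimes1-u\otimes b&1\otimes t&2\\
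3&1\otimes u^2&-\zeta\otimes t&1\otimes t&1
\end{array}$$
By (10) and $[\zeta,u]=-u$:

- $\operatorname{ad}P_1$ multiplies $a\otimes1$, $g\otimes1$ and $s\otimes1$ by $w$, and kills $1\otimes x$;
- $\operatorname{ad}P_2$ multiplies $u\otimes1$, $1\otimes b$ and $1\otimes t$ by $w$;
- $\operatorname{ad}P_3$ multiplies $1\otimes t$ by $w$, and kills $\zeta\otimes1$.

In each case the listed elements commute with $w$. So every row satisfies the hypotheses of Lemma 2.

In $F_1$ and in $F_2$, the two summands commute and the second has square zero. Thus $F_1^p=g^{2p}\otimes x^{2p}$ and $F_2^p=u^{2p}\otimes1$. Lemma 2 gives
$$\underline\Delta x^{2p}=P_1^p+F_1^p,\qquad\underline\Delta u^{2p}=P_2^p+F_2^p,\qquad P_2^p=1\otimes u^{2p}-\zeta^p\otimes t^p+\zeta\otimes t^p .$$
This proves (11). All tensor factors in (11) are even, so (11) also holds for the coproduct $\Delta$ of $\mathtt D$.

### Step 6. Centrality

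We use the principle that elements pairing trivially with one half of a double commute with that half. It is familiar from quantum groups at roots of unity (compare [An]).

Grade $H$ and $K$ by giving $a,x,b,u$ degree $1$ and $\gamma,\sigma,\zeta$ degree $0$. Elements of different degrees pair to zero. Indeed, for every $\lambda\in\Bbbk^\times$, the skew pairing $\lambda^{\deg h-\deg k}\tau(h,k)$ agrees with $\tau$ on generators, so it equals $\tau$.

By (11), and since $g^{2p}=\gamma^{2p}$, the spaces
$$C=\operatorname{span}\{1,\gamma^{2p},s^p,x^{2p}\}\subset H,\qquad C'=\operatorname{span}\{1,\eta,t^p,u^{2p}\}\subset K$$
are subcoalgebras. We claim that
$$\tau=\varepsilon\otimes\varepsilon\quad\text{on } C\otimes K\text{ and on }H\otimes C'.\tag{12}$$
By (1), it suffices to pair $C$ and $C'$ with algebra generators, which have degree at most $1$. By degrees, only the following values need checking:
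$$\tau(\gamma^{2p},\zeta)=2p=0,\qquad\tau(\gamma^{2p},\sigma)=1,\qquad\tau(\gamma^{\pm1},\eta)=(\pm1)^p\mp1=0 .$$
This proves (12). By (2), it follows that $C$ commutes with $K$ and $C'$ commutes with $H$.

The generators of $Z$ are even, so they commute with $\sigma$. The remaining checks are as follows.

- By (10) and Lemma 2, $x^{2p}$ commutes with $a$ and $g$, and $u^{2p}$ commutes with $b$. Also $[\zeta,u^{2p}]=-2p\,u^{2p}=0$.
- The operator $\operatorname{ad}\eta=(\operatorname{ad}\zeta)^p-\operatorname{ad}\zeta$ kills $b$ and $u$.
- For $c=g,s,t$ and $y=x,u,\zeta$, Step 2 shows that $c$ commutes with $\mathcal O$ and that $[y,c^p]=p\,c^{p-1}[y,c]=0$.

So $Z$ is central in $\mathtt D$.

### Step 7. The diagram

Define four sets of monomials, each containing $1$:

- $N_1$ consists of all monomials in $g^{\pm p},s^p,t^p$;
- $N_2$ consists of all monomials in $x^{2p},u^{2p},\eta$;
- $M_1=\{a^\alpha b^\beta s^it^jg^n: 0\le\alpha,\beta<2,\ 0\le i,j,n<p\}$;
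- $M_2=\{x^lu^r\zeta^m: 0\le l,r<2p,\ 0\le m<p\}$.

Apply division with remainder in (7), dividing polynomials in $\zeta$ by $\eta$. Since $Z$ is central, the products in $N_1M_1N_2M_2$ form a basis of $\widetilde{\mathcal D}$. So $Z$ has basis $N_1N_2$, and $\widetilde{\mathcal D}$ is free over $Z$ on the $16p^6$ elements of $M_1M_2$.

Formulas (11) are the group law of $\mathbf B$. The elements $s^p,x^{2p},g^p$ are the coordinates of $\mathbf G_a^2\rtimes\mathbf G_m$. The elements $-\eta,t^p,u^{2p}$ are the matrix entries $(1,2),(2,3),(1,3)$ of $\mathbf H_3$. Hence $Z$ is a Hopf subalgebra isomorphic to $\mathcal O(\mathbf B)$. In the same way, $Z_1=\operatorname{span}N_1\cong\mathcal O(\mathbf G)$.

Consider the following diagram, shown next to bases of its terms:
$$\begin{array}{ccccc}
Z_1&\to&Z&\to&Z/Z_1^+Z\\
\downarrow&&\downarrow&&\downarrow\\
\mathcal O&\to&\widetilde{\mathcal D}&\to&U(\mathfrak g)\\
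\downarrow&&\downarrow&&\downarrow\\
\mathcal O/Z_1^+\mathcal O&\to&\mathcal D&\to&\widetilde{\mathcal D}/(\mathcal O^+,Z^+)
\end{array}
\qquad\quad
\begin{array}{ccc}
N_1&N_1N_2&N_2\\ \\
N_1M_1&N_1M_1N_2M_2&N_2M_2\\ \\
M_1&M_1M_2&M_2
\end{array}$$
It commutes because all its maps are induced by the identity of $\widetilde{\mathcal D}$.

Lemma 1 applies to the first two rows and the first two columns, and gives the stated bases of their quotients. These bases show that, in the last row and the last column, the first map is injective and the middle term is free over its image. The condition $A^+E=EA^+$ is inherited from (6) for the last row and follows from centrality for the last column. So Lemma 1 applies there too, and all six sequences are exact.

It remains to name the corners. By definition $\mathcal O/Z_1^+\mathcal O=\mathbf R$. The algebra $Z/Z_1^+Z\cong\pi(Z)$ is polynomial on the primitive elements $\mathsf e^p,\mathsf f^p,\mathsf h^p-\mathsf h$. So it is $\mathcal O(\mathbf G_a^3)$, and the lower right corner is $\mathfrak u(\mathfrak g)$. This proves (B). ∎

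## 5. Proof of (C)

By (11) and Step 6, $\bar H=H/C^+H$ and $\bar K=K/C'^+K$ are Hopf algebras. By the bases in Step 3, both have dimension $8p^3$, and $\bar H$ has basis
$$a^\alpha s^i\gamma^nx^l\qquad(0\le\alpha<2,\ 0\le i<p,\ 0\le n,l<2p).$$
By (1) and (12), $\tau$ descends to $\bar H\otimes\bar K$.

### Step 8. The induced pairing is nondegenerate

We use the usual skew-derivation argument, as in [AAH1]. Put $k\triangleright h=\tau(h_1,k)h_2$. By (1), this is an action of $\bar K$ on $\bar H$ with
$$k\triangleright(hh')=(k_1\triangleright h)(k_2\triangleright h').$$
It preserves the graded subspace $J=\{h:\tau(h,\bar K)=0\}$.

Suppose that $J\ne0$, and take a nonzero homogeneous $h\in J$ of least degree. Since $b$ and $u$ lower degrees, they kill $h$. Hence so does $t$.

The middle terms of $\Delta s$ and $\Delta x^2$ are $a\gamma\otimes a$ and $a\gamma\otimes x$. Also $\tau(a\gamma,b)=0$ and $\tau(a\gamma,u)=1$. So the action is given by
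$$\begin{array}{c|ccccc}
\triangleright&\gamma&a&s&x&x^2\\\hline
b&0&0&0&1&0\\
u&0&1&a&0&x\\
t=ub+bu&0&0&0&0&1
\end{array}$$

The element $b$ kills the subalgebra $E$ generated by $\gamma,a,s,x^2$. It sends $a^\alpha s^i\gamma^nx^{2j+1}$ to $\pm a^\alpha s^i\gamma^nx^{2j}$. So only even powers of $x$ occur in $h$.

On $E$, the terms of $\Delta t$ and $\Delta u$ with second factor $b$ contribute nothing. Thus $t$ acts on $E$ as a derivation, and $u$ acts as a $\sigma$-twisted derivation. Therefore
$$t\triangleright(a^\alpha s^i\gamma^nx^{2j})=j\,a^\alpha s^i\gamma^nx^{2j-2},$$
$$u\triangleright(as^i\gamma^n)=s^i\gamma^n,\qquad u\triangleright(s^i\gamma^n)=i\,as^{i-1}\gamma^n .$$
Here $i,j<p$. The formula for $t$ shows that $x$ does not occur in $h$. The formulas for $u$ then show that $h$ is a linear combination of the $\gamma^n$.

The characters $\tau(\gamma^n,-)$ of $\bar K$ take the values $(-1)^n$ and $n$ on $\sigma$ and $\zeta$. For $0\le n<2p$ they are distinct, hence linearly independent. So $h=0$, a contradiction.

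### Step 9. Conclusion

Since $J=0$ and the dimensions agree, $\tau$ identifies $\bar K$ with $\bar H^{*\rm op}$. Hence
$$D(\bar H)=\bar H\bowtie\bar K=\mathtt D/(C^+,C'^+)=\bigl(\widetilde{\mathcal D}/(C^+,C'^+)\bigr)\#\Bbbk C_2 .$$
So $D(\bar H)$ is the bosonization of a Hopf superalgebra.

By Step 7, it is free on $M_1M_2\{1,\sigma\}$ over the central Hopf subalgebra $Z/(C^+,C'^+)=\Bbbk\langle g^p\rangle\cong\Bbbk C_2$. The corresponding quotient is $\mathtt D/Z^+\mathtt D=\mathcal D\#\Bbbk C_2$. Lemma 1, with trivial parity, gives the exact sequence in (C). ∎

**Remark.** Two further statements of [AP] follow at once.

- Step 2 and the argument that $W=\widetilde{\mathcal D}$ use only the relations of $H$ and $K$ and those of Step 1. These relations therefore reduce every word to a combination of basis monomials, so they are defining relations for $\mathtt D$.
- The ideal $\mathbf R^+\mathcal D=\mathcal D\mathbf R^+$ is nilpotent. So, as in [AP, Theorem 4.7], $\mathcal D$ and $\mathfrak u(\mathfrak{osp}(1|2))$ have the same simple modules.
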